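\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{The Complexity of Specht Modules Built from $p\times p$ Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and let $\mu$ be a partition of $p$-weight $w$ whose Young diagram is built from $p\times p$ blocks. We prove that the Specht module $S^\mu$ has complexity exactly $w-1$. This answers two questions of Hemmer, and extends Lim's theorem on $(p^p)$ to all the exceptional partitions in the VIGRE conjecture. We give the shape of the polynomial defining the top-dimensional part of the rank variety. We also verify the conjecture for a new family of partitions, and obtain the complexity of every rectangular Specht module of degree divisible by $p$.
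\end{abstract}

\section{Introduction}

The complexity of a module over a finite group algebra is the dimension of its support variety. For a Specht module $S^\mu$ in characteristic $p$ it is at most the $p$-weight $w$ of $\mu$. Call $\mu$ a \emph{$(p\times p)$-partition} if all its row lengths and all its column lengths are divisible by $p$. The Georgia VIGRE group conjectured that the complexity equals $w$ if and only if $\mu$ is not a $(p\times p)$-partition (see \cite[Conjecture 6.1]{H2}). The conjecture does not predict the complexity in the exceptional case.

Lim \cite{L1} showed that $S^{(p^p)}$ has complexity $p-1$, and verified the conjecture for several families, including the hooks \cite{L2}. Hemmer \cite{H1} proved that the complexity is less than $w$ for every $(p\times p)$-partition. Lim's lower bound uses the fact that $p^2$ does not divide $\dim S^{(p^p)}$, and in general no such argument is available. Hemmer asked whether the complexity is always $w-1$. He also asked whether it drops further for partitions built from $p^2\times p^2$ blocks, and singled out $S^{(9^9)}$ in characteristic $3$ (see \cite[\S5]{H1} and \cite[Problems 6.3 and 6.4]{H2}). As far as we know, the exact value has been published only for $(p^p)$.

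We show that for odd $p$ the answer is always $w-1$. In particular $S^{(9^9)}$ has complexity $26$ in characteristic $3$. The same proof gives new cases of the other direction of the conjecture. We do not prove that direction in general.

To find a hypersurface in the variety, we attach a rational function to a cohomology class and a cocycle of $S^\mu$, and show that it has a pole. This is done by hand for $(p^p)$. An auxiliary group then carries the pole to any rectangle with $p$ columns. Juxtaposing two diagrams gives at first only a subvariety of codimension two, and a Garnir relation recovers the lost dimension.

Several ingredients are borrowed. The upper bound is Hemmer's. The rational function is a Toda bracket, formed with Carlson's modules $L_\zeta$, and our cocycles use the tensor power construction behind the Evens norm \cite{E}. The tensor powers we use are top homology groups of joins, as in the index computations of \cite{BMZ}. The exterior power appearing in \S\ref{square} is a module whose variety was studied by Lim and Wang \cite{LW}, although we do not use their result.

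Section \ref{background} fixes notation and Section \ref{results} states the theorems. Section \ref{pbyp} treats the $(p\times p)$-partitions, and Section \ref{notpbyp} the application to other partitions.

\section{Background and Notation}\label{background}

Throughout, $p$ is an odd prime and $k$ is an algebraically closed field of characteristic $p$. We refer to \cite{B} for varieties and to \cite{J} for Specht modules.

Let $\Gamma$ be an elementary abelian $p$-group. Then $H_\Gamma=H^*(\Gamma,k)$ is the tensor product of the exterior algebra on the characters $\Gamma\to\F_p$ and the polynomial ring $S_\Gamma$ on their Bocksteins. For bounded complexes $M,N$ of finitely generated $k\Gamma$-modules, write $[M,N]=\Ext^*_{k\Gamma}(M,N)$. We treat homogeneous elements of $[M,N]$ as morphisms in the derived category, and omit shifts.

A homogeneous polynomial $Q\in S_\Gamma$ \emph{kills} $M$ if $Q\cdot\mathrm{id}_M=0$. The variety $V_\Gamma(M)$ is the common zero set of these polynomials. We call $M$ \emph{small} if some non-zero polynomial kills it. The coordinatewise Frobenius map identifies $V_\Gamma(M)$ with the rank variety $V^\sharp_\Gamma(M)$. The complexity of a module for a finite group is the largest dimension of its varieties over elementary abelian $p$-subgroups.

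\begin{prop}\label{standard}
The following standard facts hold.
\begin{enumerate}
\item[(i)] For $\Gamma'\le\Gamma$ we have $V_{\Gamma'}(M)=V_{\Gamma'}(k)\cap V_\Gamma(M)$.
\item[(ii)] If $\Gamma'$ lies in the kernel of a character, then the Bockstein of that character kills every module induced from $\Gamma'$, and annihilates every transfer from $\Gamma'$.
\item[(iii)] Let $C$ be cyclic of order $p$, with $H_C=k[x]\otimes\Lambda(\theta)$. Let $U=kC$, let $J$ be its augmentation ideal and let $\one\in J$ be the sum of the group elements. Let $\delta\in H^1(C,J)$ be the class of $0\to J\to U\to k\to0$. Then $H^*(C,J)$ is free over $k[x]$ with basis $\one,\delta$, and $x\one$ is a non-zero multiple of $\theta\delta$.
\item[(iv)] For $0<j<p$, the $j$th exterior power of a free $kC$-module is free, and $\Lambda^jJ$ is stably isomorphic to the Heller translate $\Omega^jk$.
\end{enumerate}
\end{prop}

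Given a finite set $I$, we let the symmetric group of degree $p|I|$ act on the \emph{letters} $I\times\F_p$. Let $g_i$ be the $p$-cycle which adds $1$ on $O_i=\{i\}\times\F_p$, and put $E_I=\langle g_i: i\in I\rangle$. The $O_i$ are called the \emph{orbits}. Write $\theta_i$ for the character dual to $g_i$, and $x_i$ for its Bockstein. If $I=\{1,\dots,w\}$ we write $E_w$ for $E_I$.

We realise Specht modules inside tensor space. Let $W$ have an ordered basis $w_1,w_2,\dots$, and index tensor factors by letters. A tabloid is identified with the tensor which has $w_r$ at each letter of its $r$th row. For an ordered set $X$ of $m$ letters, put
\[
\omega(X)=\sum_{\sigma\in\Sym_m}\sgn(\sigma)\,w_{\sigma(1)}\otimes\dots\otimes w_{\sigma(m)}\in W^{\otimes X}.
\]
The polytabloid $e_t$ is the tensor product of the $\omega(X)$ over the columns $X$ of $t$. So juxtaposing tableaux on disjoint sets of letters gives an inclusion
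\[
S^\mu\otimes S^\rho\subseteq S^{\mu+\rho},
\]
where partitions are added row by row. If $X$ is a union of orbits, then $E_I$ fixes $\omega(X)$, because $p$-cycles are even.

\begin{prop}\label{symmetric}\
\begin{enumerate}
\item[(i)] \textup{(Garnir relation \cite[7.2]{J})} Let $X$ be a column of a tableau $t$ and let $Y$ be a non-empty subset of the next column. Then $\sum\sgn(\sigma)\sigma e_t=0$, where $\sigma$ runs over coset representatives of $\Sym_X\times\Sym_Y$ in $\Sym_{X\cup Y}$.
\item[(ii)] \textup{(\cite[\S2]{L1})} Conjugate partitions label Specht modules with the same varieties.
\item[(iii)] \textup{(\cite[Theorem 1.3 and Corollary 1.4]{H1})} Let $\mu$ be a $(p\times p)$-partition, so that its weight is $w=|\mu|/p$. Every partition obtained by removing a node from $\mu$ has weight $w-2$, and $S^\mu$ has complexity less than $w$.
\end{enumerate}
\end{prop}

\begin{lem}\label{boundary}
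Let $\mu$ be a $(p\times p)$-partition of $p|I|$.
\begin{enumerate}
\item[(i)] No point of $V_{E_I}(S^\mu)$ has exactly one zero coordinate. In particular $S^\mu$ is small.
\item[(ii)] If the zero set of an irreducible polynomial $P$ lies in $V_{E_I}(S^\mu)$, then $P$ involves every variable $x_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $w=|I|$ and restrict $S^\mu$ to the stabiliser of a letter of $O_i$. By the branching theorem and Proposition \ref{symmetric}(iii), the restriction lies in blocks of weight $w-2$, so it is projective relative to $\Sym_{p(w-2)}$. By the Mackey formula, its restriction to $E_{I\setminus\{i\}}$ is a summand of a sum of modules induced from subgroups which move at most $p(w-2)$ letters. Each such subgroup lies in $\ker\theta_j$ for some $j\ne i$. Hence $\prod_{j\ne i}x_j$ kills this restriction.

(ii) By (i), $P$ is not a multiple of a variable, so it has a zero with all coordinates non-zero. If $P$ did not involve $x_i$, we could replace the $i$th coordinate of this zero by $0$, contradicting (i).
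\end{proof}

\section{Main Results}\label{results}

\begin{thm}\label{main}
Let $p$ be odd and let $\mu$ be a non-empty $(p\times p)$-partition of $p$-weight $w$.
\begin{enumerate}
\item[(i)] The complexity of $S^\mu$ is $w-1$. Moreover $\dim V^\sharp_{E_w}(S^\mu)=w-1$.
\item[(ii)] The ideal of the union of the $(w-1)$-dimensional components of $V^\sharp_{E_w}(S^\mu)$ is generated by a polynomial
\[
f=(x_1\cdots x_w)^{p-1}\widetilde f+\sum_{i=1}^w\prod_{j\ne i}x_j^{\,r(p-1)},
\]
where $r\ge1$ and $\widetilde f$ is a symmetric polynomial in $x_1^{p-1},\dots,x_w^{p-1}$. The degree of $f$ is $r(p-1)(w-1)$.
\end{enumerate}
\end{thm}

For $\mu=(p^p)$ this is \cite[Theorem 3.1]{L1}. We do not determine $r$ or $\widetilde f$. The restriction on $p$ is needed in (i), since $S^{(2^2)}$ has complexity $2$ when $p=2$.

\begin{thm}\label{second}
Let $p$ be odd. Let $\lambda$ be obtained from a non-empty $(p\times p)$-partition by deleting its last $j$ rows, or its last $j$ columns, where $0<j<p$. Put $w=|\lambda|/p$. Then $V^\sharp_{E_w}(S^\lambda)=V^\sharp_{E_w}(k)$, and $S^\lambda$ has complexity equal to its $p$-weight $w$.
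\end{thm}

\begin{cor}\label{rect}
Let $p$ be odd and suppose that $p\mid ab$. The complexity of $S^{(a^b)}$ is $ab/p-1$ if $p$ divides both $a$ and $b$, and is $ab/p$ otherwise.
\end{cor}

\section{The Variety for $S^\mu$ where $\mu$ is a $(p\times p)$-Partition}\label{pbyp}

\subsection{A linking pairing}

Let $\Gamma$ be elementary abelian. Write $H=H_\Gamma$ and $S=S_\Gamma$, and let $F$ be the fraction field of $S$. For a non-zero homogeneous $Q\in S$, form a triangle
\[
k\xrightarrow{\ Q\ }k\longrightarrow L_Q\xrightarrow{\ \partial\ }k.
\]
Since $H$ is free over $S$, the maps $g\mapsto g\partial$ and $g\mapsto g(\partial\otimes\partial)$ give isomorphisms
\begin{equation}\label{koszul}
H/QH\cong[L_Q,k],\qquad H/(Q,Q')H\cong[L_Q\otimes L_{Q'},k],
\end{equation}
the second whenever $Q$ and $Q'$ are coprime.

Let $M$ be small, and let $\kappa\in[M,k]$ and $z\in[k,M]$ be homogeneous. Choose $Q\neq0$ with $Qz=0$. Then $z$ extends to a morphism $\hat z:L_Q\to M$, and $\kappa\hat z=g\partial$ for some $g\in H$. Define
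\[
\langle\kappa,z\rangle=g/Q\ \in\ (F\otimes_SH)/H.
\]
An element of $(F\otimes_SH)/H$ is a combination of exterior monomials with coefficients in $F/S$. It has a \emph{pole} at an irreducible polynomial $P$ if one of these coefficients does. Every non-zero element has a pole.

\begin{lem}\label{linking}
The element $\langle\kappa,z\rangle$ does not depend on the choices made, and is $H$-bilinear up to sign. It has the following further properties.
\begin{enumerate}
\item[(i)] If $f:M'\to M$ is a morphism of small objects, then $\langle\kappa f,z'\rangle=\langle\kappa,fz'\rangle$.
\item[(ii)] Let $\Gamma'\to\Gamma$ be a homomorphism such that $M$ is small over $\Gamma'$ and $Q$ has non-zero image. Then the pairing over $\Gamma'$ is the image of $g$ divided by the image of $Q$.
\item[(iii)] If $\langle\kappa,z\rangle$ has a pole at $P$, then $P$ divides every polynomial which annihilates $z$. So the zero set of $P$ lies in $V_\Gamma(M)$.
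\item[(iv)] In the notation of Proposition \ref{standard}(iii), let $\epsilon:U\to k$ be the augmentation. Then $\langle\epsilon,\one\rangle$ is a non-zero multiple of $\theta/x$.
\end{enumerate}
\end{lem}

\begin{proof}
Two choices of $\hat z$ differ by $z'\partial$ with $z'\in[k,M]$. As $M$ is small, $\kappa z'$ is a torsion element of $H$, so it is zero. There is a morphism $L_{QQ'}\to L_Q$ which extends the identity of $k$ and whose composite with $\partial$ is $Q'\partial$. So replacing $Q$ by $QQ'$ replaces $g$ by $Q'g$. Thus the pairing is well defined. Bilinearity and (i)--(iii) follow from the definition.

For (iv), put $\bar J=U/k\one$. The connecting map $H^1(C,\bar J)\to H^2(C,k)$ and the map $\epsilon_*:H^1(C,\bar J)\to H^1(C,k)$ are isomorphisms. Let $v\in H^1(C,\bar J)$ map to $x$. Completing $v$ to a morphism of triangles gives an extension $L_x\to U$ of $\one$ whose composite with $U\to\bar J$ is $\pm v\partial$. Hence $g=\pm\epsilon_*v$.
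\end{proof}

\subsection{Some cocycles}

Fix $s\ge0$. All partitions in the rest of this section have at most $p(s+1)$ rows. Let $G=\langle h_0,\dots,h_s\rangle$ be elementary abelian of rank $s+1$, with dual characters $\eta_c$ and Bocksteins $y_c$. Put
\[
\tau=\eta_0\eta_1\cdots\eta_s .
\]
The group $G$ acts on $B=\{0,\dots,s\}\times\F_p$, with $h_c$ adding $1$ on $B_c=\{c\}\times\F_p$ and fixing the rest. For a set $X$, let $K(X)$ be the kernel of the augmentation $kX\to k$. Put $K=K(B)$ and $J=K(B_0)$.

From now on we take $W=kw_1\oplus K$, with $w_1$ fixed by $G$. Let $w_2,\dots,w_p$ be a basis of $J$, and put
\[
w_{cp+1+a}=(c,a)-(0,0)\qquad(1\le c\le s,\ 0\le a\le p-1).
\]
For each $m$ the span of $w_1,\dots,w_{pm}$ is a $kG$-submodule, on which the $p$-group $G$ has trivial determinant. So $G$ fixes $\omega(X)$ whenever $p$ divides $|X|$. Therefore \emph{$G$ acts trivially on $S^\mu\subseteq W^{\otimes|\mu|}$ whenever all column lengths of $\mu$ are divisible by $p$.}

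Let $\delta_K\in[k,K]$ be the class of $0\to K\to kB\to k\to0$. Since $y_0\cdots y_s$ kills $kB$, there is a class $\xi\in[K,k]$, of odd degree, with $\xi\delta_K=y_0\cdots y_s$. Both $\xi$ and the inclusion $J\to K$ become isomorphisms when the $y_c$ are inverted.

Represent $\xi$ by a chain map from a projective resolution of $K$. For a set $X$ of letters, the tensor power of this chain map defines a class
\[
\xi^X\in\Ext^*_{k(G\times\Sym_X)}(K^{\otimes X},\sgn).
\]
Its restriction to $G$ is the ordinary tensor power of $\xi$. Also $\xi^{X\sqcup X'}$ restricts to $\pm\xi^X\otimes\xi^{X'}$.

Now let $\mu$ be a $(p\times p)$-partition of $p|I|$, and let $A\subseteq I$. Let $X$ be the union of the orbits $O_i$ with $i\notin A$. Project $W$ onto $kw_1$ at the letters outside $X$, and onto $K$ at the letters in $X$. This gives a homomorphism of $k(G\times E_I)$-modules
\[
\iota_A:S^\mu\longrightarrow Z_A=K^{\otimes X}.
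\]
Our cocycle is $\kappa_{\mu,A}=\xi^X\iota_A\in[S^\mu,k]$, taken over the group $G\times E_I$. It is multiplicative: on $S^\mu\otimes S^\rho\subseteq S^{\mu+\rho}$ we have
\begin{equation}\label{mult}
\kappa_{\mu+\rho,\,A\sqcup A'}=\pm\,\kappa_{\mu,A}\otimes\kappa_{\rho,A'}.
\end{equation}

Let $R$ be the ring obtained from $k[y_c,x_i]$ by inverting the $x_i$ and all non-zero polynomials in the $y_c$.

\begin{lem}\label{free}\
\begin{enumerate}
\item[(i)] The $R$-module $R\otimes H^*(G\times E_I,Z_A)$ is projective.
\item[(ii)] Let $P\in k[x_i:i\in I]$ be irreducible and involve at least two variables. Then $\xi^X$ induces an isomorphism $H^*(G\times E_I,Z_A)\to H_{G\times E_I}$ after localisation at $P$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $i\notin A$, and let $G\times\langle g_i\rangle$ act on $(kB)^{\otimes O_i}=k[B^p]$. Filter this module by the number of tensor factors lying in $K$. The group $\langle g_i\rangle$ permutes freely the non-empty proper subsets of $O_i$. So $K(B^p)/K^{\otimes O_i}$ has a filtration by modules induced from $G$.

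If the stabiliser of a point of $B^p$ is not contained in $G$, then the point is an arithmetic progression inside one $B_c$. The progressions in $B_c$ with difference $a\in\F_p$ form a single orbit $\mathcal O_{c,a}$ of size $p$. The group acts on it through the character $\eta_c-a\theta_i$. Fix $(c,a)$. By Proposition \ref{standard}(ii), the inclusions
\begin{equation}\label{zigzag}
K^{\otimes O_i}\subseteq K(B^p)\supseteq K(\mathcal O_{c,a})
\end{equation}
become isomorphisms in the derived category once we invert $x_i$ and all the forms $y_{c'}-a'x_i$ with $(c',a')\ne(c,a)$.

Let $\mathfrak p$ be a prime of $R$. For a given $i$ it contains no form $y_c-ax_i$ with $a=0$. It contains at most one with $a\neq0$, since from two of them we could obtain $x_i$ or a non-zero linear form in the $y_c$. For each $i\notin A$ choose $(c_i,a_i)$, with $a_i\ne0$, so that no other form $y_c-ax_i$ lies in $\mathfrak p$. By \eqref{zigzag}, the modules $Z_A$ and $\bigotimes_{i\notin A}K(\mathcal O_{c_i,a_i})$ have the same cohomology at $\mathfrak p$.

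The characters $\eta_{c_i}-a_i\theta_i$ are linearly independent. So, for a suitable direct decomposition of $G\times E_I$ into cyclic groups, the second module is an outer tensor product of augmentation ideals and trivial modules. Its cohomology is free over $k[y_c,x_i]$, by the K\"unneth formula and Proposition \ref{standard}(iii). Hence the finitely generated module in (i) is locally free.

(ii) The cone of $\xi^{O_i}$ is small over $G$, and therefore over $G\times\langle g_i\rangle$. So it is killed by a non-zero polynomial in $x_i$ and the $y_c$. No such polynomial is divisible by $P$, and $\xi^X$ is the tensor product of the $\xi^{O_i}$ up to sign.
\end{proof}

\subsection{The partition $(p^p)$}\label{square}

\begin{prop}\label{base}
Let $I=\{1,\dots,p\}$, and let $t$ be a tableau of shape $(p^p)$ with columns $O_1,\dots,O_p$. Then $\tau\langle\kappa_{(p^p),\{1\}},e_t\rangle\ne0$.
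\end{prop}

\begin{proof}
Write $E=E_I$ and $\kappa=\kappa_{(p^p),\{1\}}$. Let $X$ be the set of letters outside $O_1$.

\emph{Step 1: removing $G$.} By the K\"unneth formula, $\kappa$ lies in $H_G\otimes\Ext^*_{kE}(S^{(p^p)},k)$. Its component of highest degree in $H_G$ is its restriction to $G$, viewed as a linear map $S^{(p^p)}\to H_G$.

Let $u\in H_G$ be the value of $\xi^{\otimes(p-1)}$ on the antisymmetrisation of $w_2\otimes\dots\otimes w_p$. As $(p-1)!$ is invertible in $k$, this tensor spans a trivial direct summand of $J^{\otimes(p-1)}$. So $u$ becomes a unit when the $y_c$ are inverted, and $\tau u^p\ne0$.

The highest component of $\kappa$ sends a polytabloid to $\pm u^p$ if $O_1$ meets each of its columns, and to $0$ otherwise. It is therefore $u^p\otimes\phi$, for a homomorphism $\phi:S^{(p^p)}\to k\boxtimes\sgn$ of modules for $\Sym_{O_1}\times\Sym_X$. By bilinearity, it suffices to prove that $\langle\phi,e_t\rangle\ne0$ over $E$.

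\emph{Step 2: an exterior power.} Let $V$ be the permutation module on all $p^2$ letters. For a set $T$ of letters, let $\one_T\in V$ be their sum, and let $\one$ be the sum of all letters. Put
\[
D=K(I\times\F_p)/k\one,\qquad Y=\Lambda^{p-1}D .
\]
Exterior multiplication by $\one$ embeds $Y$ in $\Lambda^pV$.

By Frobenius reciprocity, $\phi$ gives a homomorphism $\Theta:S^{(p^p)}\to\Lambda^pV\otimes\sgn$ of $k\Sym_{p^2}$-modules. Consider a polytabloid with columns $T_1,\dots,T_p$. Its image is supported on the transversals of the columns and, as an element of $\Lambda^pV$, is fixed by the column group. So the image is a non-zero multiple of $\one_{T_1}\wedge\dots\wedge\one_{T_p}$, which lies in $Y$.

Over $E$, then, $\phi$ factors through $\Theta:S^{(p^p)}\to Y$. Up to a non-zero scalar, the resulting form $\phi:Y\to k$ is the top exterior power of the projection $D\to kO_1/k\one_{O_1}$. Up to a non-zero scalar, $\Theta(e_t)=\one_{O_2}\wedge\dots\wedge\one_{O_p}\in Y$.

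Let $\delta\in H^1(E,D)$ be the image of the class of $0\to K(I\times\F_p)\to V\to k\to0$. Applying Proposition \ref{standard}(iii) to $kO_i\subseteq V$ shows that $x_i\one_{O_i}$ is a non-zero multiple of $\theta_i\delta$. Taking the product over $i\ge2$, we find a scalar $c\neq0$ with
\begin{equation}\label{product}
x_2\cdots x_p\,\Theta(e_t)=c\,\theta_2\cdots\theta_p\,\delta^{p-1}\quad\text{in }H^*(E,Y).
\end{equation}

\emph{Step 3: a subgroup of rank two.} Put $g'=g_2\cdots g_p$, $E'=\langle g_1,g'\rangle$ and $C=\langle g_1g'\rangle$. Let $x'$ and $\theta'$ be the common restrictions to $E'$ of the $x_i$ and of the $\theta_i$ with $i\ge2$. Identify each $kO_i$ with $U=kC$, and write $g$ for the generator $g_1g'$ acting on $U$. There are $kC$-homomorphisms
\begin{align*}
\alpha&:U/k\one\to D, & v&\mapsto(v,\dots,v),\\
\beta&:D\to\operatorname{rad}U, & (v_1,\dots,v_p)&\mapsto v_1+\dots+v_p .
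\end{align*}
Their top exterior powers give a $C$-fixed vector $a\in Y$ and a $C$-fixed form $b:Y\to k$.

The composite $\beta g_1^j\alpha$ is multiplication by $g^j-1$. It is zero for $j=0$. For $j\neq0$ it is the isomorphism $g-1$ composed with a map of determinant $j^{p-1}=1$. So we may scale $b$ to have $b(g_1^ja)=1$ for $j\ne0$ and $b(a)=0$.

The maps induced by $a$ and $b$ give a composite $k[E'/C]\to Y\to k[E'/C]$. It is multiplication by $\sum_{j\ne0}g_1^j$, which is a unit. Hence
\[
Y{\downarrow_{E'}}=k[E'/C]\oplus Y',
\]
where $Y'$ is the kernel of the second map. Since $\phi(a)\neq0$, the form $\phi$ restricts to a non-zero multiple of the augmentation on $k[E'/C]$.

The map $\alpha$ splits the projection $D\to kO_1/k\one_{O_1}$, whose kernel is $K(X)$. So over $C$, the module $D$ is the sum of two copies of $\operatorname{rad}U$ and a free module. By Proposition \ref{standard}(iv), the non-free part of $Y{\downarrow_C}$ is that of $\bigoplus_{j=0}^{p-1}\Omega^jk\otimes\Omega^{p-1-j}k$, namely $k^p$. This is accounted for by $k[E'/C]$, so $Y'$ is free over $C$. Therefore $Y'$ is killed by a polynomial not divisible by $x_1-x'$. In particular $Y$ is small over $E'$, and hence over $E$.

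Over $C$, the class $\beta_*\delta$ is the class of $0\to\operatorname{rad}U\to U\to k\to0$, which is an isomorphism in the stable category. The projection $(\operatorname{rad}U)^{\otimes(p-1)}\to\Lambda^{p-1}\operatorname{rad}U=k$ splits. So $b_*\delta^{p-1}$ is non-zero in $H^{p-1}(C,k)$. By Shapiro's lemma, the component of $\delta^{p-1}$ in $H^{p-1}(E',k[E'/C])$ is a non-zero multiple of $x'^{(p-1)/2}$ times the sum of the cosets. Lemma \ref{linking}(iv), inflated from $E'/C$, now gives
\[
\langle\phi,\delta^{p-1}\rangle_{E'}=c'\,x'^{(p-1)/2}\,\frac{\theta_1-\theta'}{x_1-x'}+(\text{terms with no pole at }x_1-x')
\]
with $c'\ne0$.

\emph{Step 4.} By Proposition \ref{standard}(i), some polynomial kills $Y$ over $E$ and has non-zero restriction to $E'$. By Step 3 and Lemma \ref{linking}(ii), the coefficient of $\theta_1$ in $\langle\phi,\delta^{p-1}\rangle_E$ is not a polynomial. So $\theta_2\cdots\theta_p\langle\phi,\delta^{p-1}\rangle_E\ne0$. By \eqref{product} and Lemma \ref{linking}(i), $\langle\phi,e_t\rangle\ne0$.
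\end{proof}

\subsection{Rectangles with $p$ columns}

\begin{prop}\label{strip}
Let $\rho=(p^{pm})$ with $1\le m\le s+1$, and let $I=\{1,\dots,p\}\times\{0,\dots,m-1\}$. Let $t$ be a $\rho$-tableau whose $j$th column is the union of the orbits $O_{(j,c)}$, and put $A=\{(1,0)\}$. Then $\tau\langle\kappa_{\rho,A},e_t\rangle\ne0$.
\end{prop}

\begin{proof}
Put $\Gamma=G\times E_I$ and $I_0=\{1,\dots,p\}\times\{0\}$. Let $\Gamma'\le\Gamma$ be generated by $E_{I_0}$, the elements $h_c\prod_jg_{(j,c)}$ with $1\le c<m$, and the remaining $h_c$. Projection identifies $\Gamma'$ with $G\times E_{I_0}$. For $c\ge1$, the class $x_{(j,c)}$ restricts to $y_c$.

The variety of $\Gamma'$ has points at which exactly one of the $x_i$ vanishes. By Lemma \ref{boundary}(i) we can therefore choose $Q\in k[x_i:i\in I]$ which kills $S^\rho$ and has non-zero restriction to $\Gamma'$. Extend $e_t$ to a morphism $\hat e:L_Q\to S^\rho$. We have $\iota_A(e_t)=0$, because $O_{(1,0)}$ lies in a single column. Hence
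\[
\iota_A\hat e=g\partial\quad\text{for some }g\in H^*(\Gamma,Z_A),
\]
and $\langle\kappa_{\rho,A},e_t\rangle=\xi^Xg/Q$.

At each letter $((j,c),a)$ with $c\ge1$, apply the linear form on $W$ which reads off the coefficient of $(c,a)\in B$. This is also the coefficient of $w_{cp+1+a}$. The result is a map $\pi:W^{\otimes p^2m}\to W^{\otimes p^2}$. It is $\Gamma'$-equivariant, since $h_cg_{(j,c)}$ fixes the tensor $(c,0)\otimes\dots\otimes(c,p-1)$.

For each $r$ with $p<r\le pm$, exactly $p$ of the forms ask for $w_r$, and each of the $p$ columns supplies $w_r$ once. So $\pi$ sends a $\rho$-polytabloid either to $0$ or, up to sign, to a $(p^p)$-polytabloid. It sends $e_t$ to $\pm e_{t_0}$, where $t_0$ is the tableau of Proposition \ref{base}.

Write $\iota_0:S^{(p^p)}\to Z_0$, $\xi^{X_0}$ and $\kappa_0$ for the data belonging to that proposition. The same linear forms give a $\Gamma'$-map $\pi':Z_A\to Z_0$ with $\pi'\iota_A=\iota_0\pi$. So over $\Gamma'$ we have
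\[
\xi^{X_0}\pi'g/Q=\pm\langle\kappa_0,e_{t_0}\rangle .
\]
By Proposition \ref{base}, $\tau\langle\kappa_0,e_{t_0}\rangle$ has a pole. By Lemmas \ref{linking}(iii) and \ref{boundary}(ii), this pole is at a polynomial $P_0\in k[x_i:i\in I_0]$ involving all $p$ variables. None of the elements inverted in $R$ restricts to a multiple of $P_0$. It follows that $\tau g\notin QN$, where $N=R\otimes H^*(\Gamma,Z_A)$.

By Lemma \ref{free}(i), $N$ is projective over the unique factorisation domain $R$. So $\tau g\notin QN_{(P)}$ for some irreducible factor $P$ of $Q$ which is not a unit in $R$. Such a $P$ is homogeneous and is not a multiple of a variable, so it involves at least two of the $x_i$. By Lemma \ref{free}(ii), $\tau\xi^Xg/Q$ has a pole at $P$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The last $p$ columns of a $(p\times p)$-partition $\mu$ have the same length. For $1\le b\le p$, let $\mu^{(b)}$ be obtained from $\mu$ by deleting its last $p-b$ columns. Suppose that each of the last $p-1$ columns has been filled with a union of orbits. Tensoring successively with the corresponding $\omega(X)$ gives inclusions of $k(G\times E_I)$-modules
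\begin{equation}\label{chain}
S^{\mu^{(1)}}\subseteq S^{\mu^{(2)}}\subseteq\dots\subseteq S^{\mu^{(p)}}=S^\mu .
\end{equation}
The generators $g_i$ belonging to deleted columns act trivially.

\begin{prop}\label{induction}
Let $\lambda$ be a non-empty $(p\times p)$-partition. There exist a chain \eqref{chain} for $\lambda$, a set $A$, and a homogeneous class $z\in[k,S^\lambda]$ coming from $[k,S^{\lambda^{(1)}}]$, such that $\tau\langle\kappa_{\lambda,A},z\rangle\ne0$.
\end{prop}

\begin{proof}
We use induction on the number of columns. If there are $p$ columns, we apply Proposition \ref{strip}. Otherwise write $\lambda=\mu+\rho$, where $\rho$ consists of the last $p$ columns.

Let $\mu$ and $\rho$ use disjoint index sets $I_1$ and $I_2$. Put $\Gamma=G\times E_{I_1}\times E_{I_2}$ and $H=H_\Gamma$. Let $(\kappa_1,z_1)$ be the pair given for $\mu$ by induction. Let $(\kappa_2,z_2)$, with $z_2=e_t$, be the pair given for $\rho$ by Proposition \ref{strip}. The columns of $t$ determine a chain \eqref{chain} for $\lambda$. By \eqref{mult}, there is a cocycle $\kappa=\kappa_{\lambda,A}$ which restricts to $\pm\kappa_1\otimes\kappa_2$ on $S^\mu\otimes S^\rho$.

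Choose non-zero polynomials $Q_1\in k[x_i:i\in I_1]$ and $Q_2\in k[x_i:i\in I_2]$ which kill $S^\mu$ and $S^\rho$ respectively. For $\nu=1,2$, write $\langle\kappa_\nu,z_\nu\rangle=g_\nu/Q_\nu$ with $g_\nu\in H_{G\times E_{I_\nu}}$, and let $P_\nu$ be a factor of $Q_\nu$ at which $\tau g_\nu/Q_\nu$ has a pole. By Lemmas \ref{linking}(iii) and \ref{boundary}(ii), $P_\nu$ involves every $x_i$ with $i\in I_\nu$. Since $k$ is algebraically closed, $\mathfrak q=(P_1,P_2)$ is a prime ideal of $S_\Gamma$.

\emph{Step 1: the Garnir relation.} Let $X$ be the last column of $\mu$, and let $X'$ be the first column of $t$. Tensoring with $\omega(X')$ gives a map $e:S^\mu\to S^{\lambda^{(1)}}$. We claim that
\begin{equation}\label{vanish}
e\circ(hz_1)=0\quad\text{for some homogeneous }h\in S_\Gamma\setminus\mathfrak q .
\end{equation}

Choose an orbit $O_j\subseteq X'$. Let $f:S^{\mu^{(p-1)}}\to S^{\lambda^{(1)}}$ be the restriction of $e$. For a $p$-element subset $T$ of $X\cup O_j$, put $f_T=\sgn(\sigma)\sigma f$, where $\sigma\in\Sym_{X\cup O_j}$ is any permutation taking $O_j$ to $T$. Proposition \ref{symmetric}(i) gives $\sum_Tf_T=0$. Also $\gamma f_T\gamma^{-1}=f_{\gamma T}$ for $\gamma\in\Gamma$. There are three kinds of terms.
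\begin{itemize}
\item If $T=O_j$, then $f_T=f$.
\item If $T$ is not one of the $O_i$, then it meets some $O_i$ in a non-empty proper subset. The sum of the $f_{\gamma T}$ over the $\Gamma$-conjugates of $T$ is a transfer from a subgroup of $\ker\theta_i$. So $x_i$ annihilates it.
\item If $T=O_i\subseteq X$, then $f_T$ is a $\Gamma$-map which factors through a copy of $S^\mu$ on the index set $(I_1\setminus\{i\})\cup\{j\}$. So it is annihilated by a non-zero polynomial in the variables with these indices.
\end{itemize}
In the last case the variables are algebraically independent modulo $\mathfrak q$, because $P_1$ involves $x_i$ and $P_2$ involves a variable other than $x_j$. No $x_i$ lies in $\mathfrak q$ either. So the product $h$ of all these annihilators lies outside $\mathfrak q$, and $hf=0$ in $[S^{\mu^{(p-1)}},S^{\lambda^{(1)}}]$. Since $z_1$ comes from $S^{\mu^{(p-1)}}$, this proves \eqref{vanish}.

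\emph{Step 2: the new class.} Extend $z_1$ to $\hat z_1:L_{Q_1}\to S^\mu$. By \eqref{vanish}, the morphism $e\circ(h\hat z_1)$ vanishes on $k$. So it equals $z'\partial$ for some $z'\in[k,S^{\lambda^{(1)}}]$. Let $z$ be the image of $z'$ in $[k,S^\lambda]$. Then
\begin{equation}\label{newclass}
h\hat z_1\otimes z_2=z\partial\ :\ L_{Q_1}\longrightarrow S^\lambda .
\end{equation}

\emph{Step 3: its linking number.} No irreducible factor of $Q_1$ involves the variables of $I_2$. By Lemma \ref{boundary}(ii) and prime avoidance, $S^\lambda$ is killed by a polynomial $Q_3$ coprime to $Q_1$. Put $Q=Q_2Q_3$, which is also coprime to $Q_1$. Choose extensions $\hat z_2:L_Q\to S^\rho$ and $\hat z:L_Q\to S^\lambda$. Then
\[
\kappa_2\hat z_2=Q_3g_2\partial,\qquad \kappa\hat z=g\partial,\qquad\text{where }\langle\kappa,z\rangle=g/Q .
\]

Consider the two morphisms $h\hat z_1\otimes\hat z_2$ and $\hat z\circ(\partial\otimes1)$ from $L_{Q_1}\otimes L_Q$ to $S^\lambda$. By \eqref{newclass} they agree on $L_{Q_1}\otimes k$. So their difference is $\varphi\circ(1\otimes\partial)$ for some $\varphi\in[L_{Q_1},S^\lambda]$. The element $\kappa\varphi\in[L_{Q_1},k]\cong H/Q_1H$ is annihilated by $Q_3$, which is not a zero divisor on $H/Q_1H$. Hence $\kappa\varphi=0$, and the two morphisms have the same composite with $\kappa$. By \eqref{koszul},
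\[
g\equiv\pm\,hQ_3\,g_1g_2\pmod{(Q_1,Q)H}.
\]

Suppose that $\tau\langle\kappa,z\rangle=0$, that is, $\tau g\in QH$. Cancelling $Q_3$ modulo $Q_1$, we obtain
\begin{equation}\label{contra}
\tau hg_1g_2\in(Q_1,Q_2)H .
\end{equation}
Write $\tau g_\nu$ as $\tau$ times a combination of monomials in the $\theta_i$ with $i\in I_\nu$. By the choice of $P_\nu$, some coefficient $a_\nu\in k[y_c,x_i:i\in I_\nu]$ is divisible by a smaller power of $P_\nu$ than $Q_\nu$ is. As $I_1$ and $I_2$ are disjoint, $\pm ha_1a_2$ is a coefficient of $\tau hg_1g_2$.

The local ring of $S_\Gamma$ at $\mathfrak q$ is regular, with parameters $P_1,P_2$. In it, $h$ is a unit, and $a_\nu$ and $Q_\nu$ are unit multiples of powers of $P_\nu$. So $ha_1a_2\notin(Q_1,Q_2)$, which contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Choose $s$ so that $\mu$ has at most $p(s+1)$ rows, and apply Proposition \ref{induction} to $\mu$. The resulting linking number is non-zero, so it has a pole at some irreducible $P$. As $S^\mu$ is killed by a non-zero polynomial in the $x_i$, we have $P\in k[x_1,\dots,x_w]$. By Lemma \ref{linking}(iii), the hypersurface $P=0$ lies in $V_{E_w}(S^\mu)$. So this variety has dimension at least $w-1$. The complexity of $S^\mu$ is at least this dimension, and is at most $w-1$ by Proposition \ref{symmetric}(iii).

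(ii) We argue as in \cite[\S4]{L1}. By (i), the ideal is generated by a non-constant homogeneous polynomial $f$. The group $(\F_p^\times)^w\rtimes\Sym_w$ preserves the rank variety, so it acts on $f$ through a character.

By Lemma \ref{boundary}(i), $f|_{x_w=0}$ has no zero with all of $x_1,\dots,x_{w-1}$ non-zero. It is therefore a non-zero multiple of a monomial. By symmetry, after scaling $f$, it is $(x_1\cdots x_{w-1})^a$ with $a\geq1$. This monomial is fixed by the transposition $(1\,2)$, since $w\ge3$, and by the last factor $\F_p^\times$. The conjugates of these elements generate the group, so the character is trivial.

Thus $f$ is a symmetric polynomial in the $x_i^{p-1}$, and $a=r(p-1)$ with $r\ge1$. The difference $f-\sum_i\prod_{j\ne i}x_j^a$ is invariant and vanishes on every coordinate hyperplane. So it is divisible by $(x_1\cdots x_w)^{p-1}$.
\end{proof}

\section{The Variety for Some Other Specht Modules}\label{notpbyp}

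\begin{proof}[Proof of Theorem \ref{second}]
By Proposition \ref{symmetric}(ii) we may assume that columns are deleted. So $\lambda=\mu^{(b)}$ for a $(p\times p)$-partition $\mu$ and some $1\le b<p$. Let $z$ be the class given for $\mu$ by Proposition \ref{induction}, and let $P$ be a pole of its linking number. By Lemmas \ref{linking}(iii) and \ref{boundary}(ii), $P$ involves all the variables belonging to $\mu$.

By \eqref{chain}, $z$ comes from $[k,S^\lambda]$. If $S^\lambda$ were small over $E_w$, then $z$ would be annihilated by a non-zero polynomial which omits the variables of the deleted columns. By Lemma \ref{linking}(iii), $P$ would divide this polynomial, which is impossible. So $V^\sharp_{E_w}(S^\lambda)=V^\sharp_{E_w}(k)$, and the complexity is $w$. All columns of $\lambda$ have length divisible by $p$, so its $p$-core is empty and its $p$-weight is $w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rect}]
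If $p$ divides both $a$ and $b$, apply Theorem \ref{main}. Otherwise $p$ divides exactly one of them. Increasing the other to the next multiple of $p$ gives a $(p\times p)$-partition, and Theorem \ref{second} applies.
\end{proof}

\begin{eg}
The table lists some values for $p=3$. The last two rows answer the question about $S^{(9^9)}$, and show that building a diagram from larger blocks causes no further drop.
\begin{center}
\begin{tabular}{cccc}
\toprule
Partition & $3$-weight & Complexity & Theorem\\
\midrule
$(6^6)$ & $12$ & $11$ & \ref{main}\\
$(8^6,3^3)$ & $19$ & $19$ & \ref{second}\\
$(9^6,3^3)$ & $21$ & $20$ & \ref{main}\\
$(8^9)$ & $24$ & $24$ & \ref{second}\\
$(9^9)$ & $27$ & $26$ & \ref{main}\\
$(27^{27})$ & $243$ & $242$ & \ref{main}\\
\bottomrule
\end{tabular}
\end{center}
\end{eg}

\end{document}
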